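\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\done}{\hfill $\Box$}

\title{Bayesian equilibria without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} A game of incomplete information with a continuum of types may have no measurable equilibrium. If knowledge is locally finite it still has a non-measurable one, because a finitely supported belief can evaluate any strategy. We prove an existence theorem that needs neither local finiteness nor absolute continuity. There is one way to extend all Borel probability measures countably additively to a larger sigma algebra, respecting mixtures, conditioning and the independence of the coordinates, under which every Borel game has an exact equilibrium at every type. The action sets are compact and the payoffs are bounded and continuous in the actions. The same extension gives a stationary equilibrium to every discounted stochastic game with Borel states and finite action sets. Completing the beliefs is not enough. Answering a question of Simon, we give a two-person game that has no Bayesian equilibrium, measurable or not, for any choice of regular conditional probabilities. We give another that has one if and only if the continuum hypothesis holds.

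\section{Introduction}

\subsection{The problem with diffuse beliefs}

Nash's Theorem does not survive the passage to a continuum of types. Simon (2003) found a game with finitely many actions and no measurable equilibrium. Hellman (2014) and Simon and Tomkowicz (2018) showed that approximate equilibria can fail too, in the interim and ex ante senses respectively. Friedenberg and Meier (2017) carried non-existence to the universal type space.

The first three of these games do have equilibria in non-measurable strategies. Their players can afford to face such strategies, since the payoff of a type depends on only finitely many other types. Simon (2003, Proposition 1) proved that equilibria always exist when each player considers finitely or countably many points possible, and Simon (2011) argued on this ground for the importance of local finiteness.

A diffuse belief creates a circle. A player cannot choose a best reply until she can integrate the strategies of the others. If her belief is extended so that she can, her best reply depends on the extension, and this changes the strategies that the others must integrate. There are continuum many beliefs to extend, and they may overlap in any way. We show that the circle can be closed, for all games at once.

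\subsection{One extension for all games}

Let $S=[0,1]$, and write $\Delta(X)$ for the Borel probability measures on $X$. A {\em Borel game of incomplete information} has players $i=1,\dots,N$, with $N\geq 2$. Player $i$ has the type space $S$, a Borel map $s\mapsto b^i_s\in\Delta(S^{N-1})$ giving her belief about the other types, and a compact metric action set $A_i$. Her payoff $u_i:S^N\times\prod_j A_j\to{\bf R}$ is bounded, Borel, and continuous in the actions. No common prior is assumed. Other standard Borel type spaces are included by embedding them in $S$, and an unobserved state of nature is included as a player with one action.

A {\em coherent extension} is a sigma algebra $\cA$ on $S$ containing the Borel sets, together with a countably additive probability $\mu^*$ on $\cA^{\otimes p}$ for every $p\geq 1$ and every $\mu\in\Delta(S^p)$, such that

(1) $\mu^*$ equals $\mu$ on the Borel sets,

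(2) $(h\mu)^*=h\mu^*$ for every Borel probability density $h$,

(3) $(\mu_1\otimes\dots\otimes\mu_p)^*=\mu_1^*\otimes\dots\otimes\mu_p^*$ for all $\mu_1,\dots,\mu_p\in\Delta(S)$.

The extension of a belief depends only on that belief, and not on who holds it or which game is played. By (2) it commutes with mixtures and with conditioning on Borel sets of positive measure.

An {\em equilibrium in the extension} consists of a countably generated sigma algebra $\cA_0\subseteq\cA$ containing the Borel sets and $\cA_0$ measurable strategies $\sigma_i:S\to\Delta(A_i)$, with two properties. First, $s\mapsto (b^i_s)^*(B)$ is $\cA_0$ measurable for every $i$ and every $B\in\cA_0^{\otimes(N-1)}$. Second, for every $i$ and {\bf every} $s$, the mixed action $\sigma_i(s)$ is a best reply under $(b^i_s)^*$. Thus it is an ordinary measurable Bayesian equilibrium of an ordinary type space. That space has the original types and payoffs, and the original beliefs about all Borel events.

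Our main result, Theorem 1, is that in one fixed coherent extension every Borel game of incomplete information has an equilibrium. The proof uses only the usual axioms of set theory, including choice.

\subsection{Stochastic games}

The same extension serves for dynamic games. A {\em Borel discounted stochastic game} has the state space $S$, finitely many players with compact metric action sets, Borel rewards $g_i(s,a)\in[0,1]$, Borel transitions $q(s,a)\in\Delta(S)$, and a discount factor $0\leq\gamma<1$. Rewards are continuous in the action profile $a$, and transitions are continuous in $a$ for the total variation norm. Both continuity conditions are automatic with finite action sets.

Such games can lack Borel stationary equilibria (Levy 2013, Levy and McLennan 2015). The positive results of Nowak and Raghavan (1992) and He and Sun (2017) assume that one measure dominates all transitions, and they need public randomization or a further condition on the densities. Theorem 1 assumes none of this. It gives a {\em stationary equilibrium in the extension}: a sigma algebra $\cA_0$ as above for which $q(s,a)^*$ is a measurable transition law, and $\cA_0$ measurable stationary strategies that form an equilibrium from every initial state.

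\subsection{Local and global models}

In the global model of Simon (2011) strategies are measurable and are evaluated by a prior. Its equilibria are called {\em Harsanyi} equilibria. In his local model strategies are arbitrary functions, and each type evaluates them with her own sigma algebra and belief. Its equilibria are called {\em Bayesian} equilibria. Theorem 1 says that the sigma algebras of the local model can always be enlarged so that a Bayesian equilibrium exists.

Question 1 of Simon (2011) concerns what happens without an enlargement. It asks for a game with finitely many actions, bounded Borel payoffs and a common prior on a compact Polish space that has no Harsanyi equilibrium, and that has no Bayesian equilibrium almost everywhere for any choice of regular conditional probabilities. Theorem 2 gives such a game, with two players and two actions each. This is the easier half of that theorem. The other half gives an explicit game of the same kind in which a Bayesian equilibrium exists exactly when the continuum hypothesis holds. So without an enlargement, existence in a single game can be undecidable from the usual axioms.

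Theorem 1 does not assert that the extended beliefs have a common prior when the original beliefs do. We return to this in the last section.

\subsection{Absolute continuity and other remedies}

The classical existence theorems assume that the prior is absolutely continuous with respect to the product of its marginals (Milgrom and Weber 1985, Balder 1988). Kojevnikov and Song (2025) removed the prior, assuming instead that one product measure dominates all beliefs. At the other extreme are purely atomic beliefs, treated by Simon (2003) and, for Borel strategies under a smoothness condition, by Hellman and Levy (2017).

At these two extremes a coherent extension changes nothing. A purely atomic belief has only one extension. With dominated beliefs, every equilibrium in the extension is payoff equivalent to a Borel equilibrium (Proposition 2). Hence, for the games defined above, Theorem 1 contains both the Milgrom--Weber theorem and Simon's theorem. In a finite game its equilibria are exactly the Bayesian Nash equilibria.

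Other general remedies change the objects of the game. One may add correlating signals (Stinchcombe 2011, and Bergemann, Morris and Veiel 2024), which creates new equilibria already in finite games. One may also use finitely additive mixed strategies (Khan, Pedersen and Stinchcombe 2026). We add no signals and keep countable additivity.

Several of our tools are borrowed. Extending a measure along a function whose graph has full outer measure is the method of Kodaira and Kakutani (1950). Khan and Zhang (2012) used an extension of Lebesgue measure to repair failures of existence in pure strategies. Simon and Tomkowicz (2018) built the non-measurable equilibria of their example by a transfinite extension over suitably closed sets of points. What is new here is the treatment of continuum many overlapping beliefs whose extensions feed back into the strategies. The countable cell of a locally finite structure is replaced by a {\em closed measure}. Kakutani's theorem is applied on one closed measure at a time, and the solutions are then joined.

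Section 2 collects the measure theory that we need. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 examines what the extension preserves.

\section{Background}

\subsection{Measures}

Let $T$ be a compact metric space, $M(T)$ its finite Borel measures with the weak topology, and $K=[0,1]^{\bf N}$. The cardinality of the continuum is $\cont$. For $\mu,\nu\in M(T)$ write
$$\mu=\mu|\nu+\mu\backslash\nu$$
for the Lebesgue decomposition, where $\mu|\nu\ll\nu$ and $\mu\backslash\nu\perp\nu$. The largest measure below both is $\mu\wedge\nu$. It has the same null sets as $\mu|\nu$. We use five standard facts.

(i) There is a Borel function $D(\mu,\nu,s)$ that is, for each pair $\mu,\nu$, a density of $\mu|\nu$ with respect to $\nu$. (Take limits of ratios along refining finite partitions.) So the operations above and the relations $\ll$ and $\perp$ are Borel. The integral of a non-negative jointly Borel function is Borel in the measure and the parameters.

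(ii) The set $Y(\lambda)$ of measures on $T\times K$ with first marginal $\lambda$ is compact, convex and metrizable. If $g(s,k)$ is Borel, continuous in $k$, and bounded in absolute value by a $\lambda$-integrable function of $s$, then $\xi\mapsto\int g\,d\xi$ is continuous on $Y(\lambda)$. (Approximate $g$ in $L^1(\lambda;C(K))$ by continuous functions.)

(iii) If a Borel subset of the product of a standard Borel space and a Polish space has compact sections, then its projection to the first space is Borel and it has a Borel selection over that projection (Kechris 1995, Theorem 18.18).

(iv) A correspondence from a non-empty compact convex subset of a locally convex space to itself, with closed graph and non-empty convex values, has a fixed point (Glicksberg 1952).

(v) If $\mu\in M(T)$ is non-zero and atomless and $Z\subseteq T^2$ is $\mu\otimes\mu$ null, then there is a set $Q\subseteq T$ of cardinality $\cont$ with $(s,s')\notin Z$ for all distinct $s,s'\in Q$ (Mycielski 1967).

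\subsection{Plans and rules}

For $\xi\in M(T\times K)$, its {\em base} $\bar\xi$ is its marginal on $T$, and $\xi_s$ is its conditional distribution on $K$ given $s$. We call $\xi$ a {\em plan} if $\xi_s$ is a point mass whenever $s$ is an atom of $\bar\xi$. That point is written $\xi(s)$. Equivalently, $\xi\otimes\xi$ gives no weight to $\{s=s',\ k\not=k'\}$, so the plans form a Borel set. By (ii) the set $P(\lambda)$ of plans with base $\lambda$ is compact, and $\xi\mapsto\xi(s)$ is continuous on it for each atom $s$ of $\lambda$.

If $\nu\ll\bar\xi$, put $\xi[\nu]=(d\nu/d\bar\xi)\,\xi$. This plan has base $\nu$ and the same conditional distributions as $\xi$. It is Borel in $(\xi,\nu)$, and continuous in $\xi$ when $\bar\xi$ and $\nu$ are fixed.

Two plans $\xi,\eta$ {\em agree} if $\xi_s=\eta_s$ for $(\bar\xi\wedge\bar\eta)$-almost every $s$. This says that $\xi[\bar\xi\wedge\bar\eta]=\eta[\bar\xi\wedge\bar\eta]$. So agreement is a Borel relation, and it is closed when the two bases are fixed.

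A {\em rule} $(m,F)$ consists of a Borel map $t\mapsto m_t$ from $T$ to $\Delta(T)$ and a non-empty convex set $F(t,\xi)\subseteq K$ for every $t\in T$ and $\xi\in P(m_t)$. We require that $\{(t,\xi,k)\ |\ k\in F(t,\xi)\}$ is Borel, and that its section at each $t$ is closed. One should think of $m_t$ as a belief and of $F(t,\xi)$ as the best replies to the behavior $\xi$. There are at most $\cont$ rules.

\section{Equilibria for arbitrary beliefs}

{\bf Theorem 1:} There is a coherent extension in which every Borel game of incomplete information has an equilibrium and every Borel discounted stochastic game has a stationary equilibrium.

We deduce it from a fixed point theorem for rules.

{\bf Proposition 1:} There is a sigma algebra $\cC$ on $T$ containing the Borel sets, and a countably additive extension $\hat\mu$ to $\cC$ of every $\mu\in M(T)$, with the following properties.

{\bf (a)} $\widehat{h\mu}=h\hat\mu$ for every $\mu$-integrable Borel function $h\geq 0$.

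{\bf (b)} For every rule $r=(m,F)$ there is a $\cC$ measurable $\sigma_r:T\to K$ such that $\sigma_r(t)\in F(t,\xi^t)$ for all $t\in T$, where $\xi^t$ is the distribution of $(s,\sigma_r(s))$ under $\hat m_t$.

The first step is to isolate the part of a random measure that recurs in independent draws. For a Borel map $\kappa:T\to\Delta(T)$ and $\lambda\in M(T)$, define the {\em overlap}
$$O(\kappa,\lambda)=\iint \kappa_s\wedge\kappa_{s'}\ \lambda(ds)\,\lambda(ds').$$
By (i) it is Borel in $\lambda$.

{\bf Lemma 1:} For every $\nu\in M(T)$, we have $\nu\perp O(\kappa,\lambda)$ if and only if $\nu\perp\kappa_s$ for $\lambda$-almost every $s$.

{\bf Proof:} Let $H(\nu)=\int\|\,\kappa_s|\nu\,\|\,\lambda(ds)$. This function is bounded and is monotone with respect to $\ll$. A weighted sum of a maximizing sequence therefore gives a measure $\rho$ at which $H$ is maximal. If $\nu\perp\rho$ then $H(\rho+\nu)=H(\rho)+H(\nu)$, so $H(\nu)=0$. In other words, such a $\nu$ is singular to almost every $\kappa_s$.

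Apply this to $\nu=\kappa_{s'}\backslash\rho$ for each $s'$. By Fubini's Theorem,
$$\kappa_s\wedge\kappa_{s'}=(\kappa_s|\rho)\wedge(\kappa_{s'}|\rho)$$
for almost every pair. With $w(s,x)=D(\kappa_s,\rho,x)$, the overlap thus has the $\rho$-density $\iint\min(w(s,x),w(s',x))\,\lambda(ds)\lambda(ds')$. This is positive exactly on
$$W=\{x\ |\ \lambda\{s\ |\ w(s,x)>0\}>0\}.$$
If $\nu\perp\rho$, both conditions of the lemma hold. If $\nu\ll\rho$, both are equivalent to $\nu(W)=0$, the second by Fubini's Theorem. A general $\nu$ is a sum of measures of these two kinds. \done

Through Lemma 5 we fix one rule $(m,F)$. Put $c^0_t=\frac12(\delta_t+m_t)$, and let $c^{n+1}_t$ be $c^n_t+O(c^n,c^n_t)$ normalized to have mass one. Define the Borel map
$$c_t=\sum_{n\geq 0}2^{-n-1}c^n_t .$$
Then $\delta_t\ll c_t$ and $m_t\ll c_t$. Call $\lambda\in M(T)$ {\em closed} if every measure singular to $\lambda$ is singular to $c_s$ for $\lambda$-almost every $s$. By Lemma 1 this is equivalent to $O(c,\lambda)\ll\lambda$, so the closed measures form a Borel set.

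A closed $\lambda$ need not dominate $c_s$ for almost every $s$. The point is that the undominated part of $c_s$ almost surely avoids any measure named in advance.

{\bf Lemma 2:}

{\bf (a)} Every $c_t$ is closed, and every measure is absolutely continuous with respect to some closed measure.

{\bf (b)} If $t$ is an atom of a closed $\lambda$, then $c_t\ll\lambda$.

{\bf (c)} If $\lambda,\lambda'$ are closed, then $c_s|\lambda=c_s|\lambda'$ for $(\lambda\wedge\lambda')$-almost every $s$.

{\bf (d)} If $\lambda$ is closed, then $c_s\backslash\lambda\perp c_{s'}\backslash\lambda$ for $(\lambda\otimes\lambda)$-almost every $(s,s')$.

{\bf Proof:} {\bf (a)} Let $\nu\perp c_t$. For each $n$, Lemma 1 gives $\nu\perp c^n_s$ for $c^n_t$-almost every $s$. Since $c^n_s\ll c^{n+1}_s$ for all $n$ and $s$, it follows for all $l,l'$ that $\nu\perp c^l_s$ for $c^{l'}_t$-almost every $s$. So $c_t$ is closed. Given any $\lambda_0$, put $\lambda_{n+1}=\lambda_n+O(c,\lambda_n)$. By Lemma 1, any sum of the $\lambda_n$ with positive weights and finite mass is closed.

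{\bf (b)} The measure $c_t\backslash\lambda$ is singular to $c_s$ for almost every $s$, and in particular for the atom $s=t$. Hence it is zero.

{\bf (c)} For $\lambda$-almost every $s$ we have $c_s\perp\lambda'\backslash\lambda$, and so $c_s|\lambda'=c_s|(\lambda\wedge\lambda')$. Now exchange $\lambda$ and $\lambda'$.

{\bf (d)} Apply closedness to $c_{s'}\backslash\lambda$ for each $s'$, and use Fubini's Theorem. \done

Next we describe the values at a point $s$ that can be justified to depth $n$, given a plan $\xi$ with closed base. These sets $V_n(s,\xi)\subseteq K$ are defined by induction on $n$, together with two auxiliary notions.

Given $V_n$, a plan $\eta$ with closed base is {\em $n$-sound on} a measure $\nu\ll\bar\eta$ if $k\in V_n(s,\eta)$ for $\eta[\nu]$-almost every $(s,k)$. For a closed $\lambda$ and any plan $\xi$, put
$$E_n(\lambda,\xi)=\{\eta\in P(\lambda)\ |\ \eta\mbox{ agrees with }\xi\mbox{ and is $n$-sound on }\lambda\backslash\bar\xi\,\}.$$
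Now let $\bar\xi$ be closed. If $s$ is an atom of $\bar\xi$, put $V_n(s,\xi)=F(s,\xi[m_s])$ for every $n$. This makes sense by Lemma 2b. If $s$ is not an atom of $\bar\xi$, put
$$V_0(s,\xi)=K,\qquad V_{n+1}(s,\xi)=\{\eta(s)\ |\ \eta\in E_n(c_s,\xi)\}.$$
The last set need not be convex. It is used only at points of measure zero, where a plan is allowed to randomize.

{\bf Lemma 3:} For every $n$ the following hold.

{\bf (a)} The set $\{(s,\xi,k)\ |\ k\in V_n(s,\xi)\}$ is Borel.

{\bf (b)} For fixed $s$ and closed $\lambda$, the correspondence $V_n(s,\cdot)$ on $P(\lambda)$ has non-empty values and closed graph.

{\bf (c)} For closed $\lambda$ and $\nu\ll\lambda$, the members of $P(\lambda)$ that are $n$-sound on $\nu$ form a compact set. For every plan $\xi$ the set $E_n(\lambda,\xi)$ is non-empty and compact.

{\bf (d)} $V_{n+1}\subseteq V_n$ and $E_{n+1}\subseteq E_n$.

{\bf Proof:} For $n=0$, Parts (a) and (b) follow from the definition of a rule. Assume (a) and (b) for $n$. We prove (c) for $n$, and then (a) and (b) for $n+1$.

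{\bf Step 1; a limit property.} Let $\eta^j\to\eta$ in $P(\lambda)$ and $\zeta^j\to\zeta$ in $Y(\nu)$. Suppose that each $\zeta^j$ is concentrated on the graph of $V_n(\cdot,\eta^j)$. We claim that $\zeta$ is concentrated on the graph of $V_n(\cdot,\eta)$.

Let $d(s,k)$ be the distance from $k$ to $V_n(s,\eta)$, and let $d_j(s)$ be the maximum of $d(s,\cdot)$ on $V_n(s,\eta^j)$. These bounded functions are Borel by (a) and (iii), and $d$ is continuous in $k$. By (b), $d_j(s)\to0$ for every $s$. Hence by (ii)
$$\int d\ d\zeta=\lim_j\int d\ d\zeta^j\leq\lim_j\int d_j\ d\nu=0,$$
which proves the claim. Taking $\zeta^j=\eta^j[\nu]$ gives both compactness statements in (c).

{\bf Step 2; $E_n(\lambda,\xi)$ is not empty.} Let $I$ be the countable set of atoms of $\lambda\backslash\bar\xi$, and let $\nu$ be the atomless part of $\lambda\backslash\bar\xi$. For $(z,\zeta)$ in the compact convex set $K^I\times Y(\nu)$, define
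$$\eta_{z,\zeta}=\xi[\lambda|\bar\xi\,]+\sum_{t\in I}\lambda(\{t\})\,\delta_{(t,z_t)}+\zeta .$$
This plan belongs to $P(\lambda)$, agrees with $\xi$, and is continuous in $(z,\zeta)$. Assign to $(z,\zeta)$ all pairs $(z',\zeta')$ such that $z'_t\in V_n(t,\eta_{z,\zeta})$ for every $t\in I$ and $\zeta'$ is concentrated on the graph of $V_n(\cdot,\eta_{z,\zeta})$.

The values of this correspondence are non-empty by (a), (b) and (iii). They are convex because $V_n$ is a value of $F$ at each $t\in I$. Its graph is closed by (b) and Step 1. By (iv) it has a fixed point, and the corresponding plan is in $E_n(\lambda,\xi)$.

{\bf Step 3; the next level.} We need only consider the case that $s$ is not an atom of $\bar\xi$. By (i) and (a), the conditions $\eta\in E_n(c_s,\xi)$ and $\eta(s)=k$ define a Borel set of quadruples $(s,\xi,k,\eta)$. Its sections in $\eta$ are compact by (c). So (iii) gives (a) for $n+1$.

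The values of $V_{n+1}$ are non-empty by (c). For fixed $s$ and $\lambda$, the pairs $(\xi,\eta)\in P(\lambda)\times P(c_s)$ with $\eta\in E_n(c_s,\xi)$ form a compact set, since agreement is closed and the measure $c_s\backslash\lambda$ does not vary. Its continuous image under $(\xi,\eta)\mapsto(\xi,\eta(s))$ is the graph of $V_{n+1}(s,\cdot)$. This gives (b) for $n+1$.

Finally $V_1\subseteq V_0$. If $V_{n+1}\subseteq V_n$ then $E_{n+1}\subseteq E_n$, and so $V_{n+2}\subseteq V_{n+1}$. This proves (d). \done

Call a plan {\em sound} if its base is closed and it is $n$-sound on its base for every $n$. The next lemma allows soundness to pass from one plan to another.

{\bf Lemma 4:} If $\xi$ is sound, and $\eta$ has a closed base and agrees with $\xi$, then $\eta$ is $n$-sound on $\bar\xi\wedge\bar\eta$ for every $n$.

{\bf Proof:} By Lemma 2c, it suffices to show that $V_n(s,\xi)=V_n(s,\eta)$ whenever $c_s|\bar\xi=c_s|\bar\eta$. Call this common measure $\nu$. Then $\nu\ll\bar\xi\wedge\bar\eta$, so $\xi[\nu]=\eta[\nu]$. Since $s$ is an atom of $c_s$, it is an atom of both bases or of neither.

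In the first case $m_s\ll c_s=\nu$ by Lemma 2b, so $\xi[m_s]=\eta[m_s]$. In the second case a plan with base $c_s$ agrees with $\xi$ exactly when it agrees with $\eta$, and $c_s\backslash\bar\xi=c_s\backslash\bar\eta$. Hence $E_l(c_s,\xi)=E_l(c_s,\eta)$ for all $l$. \done

{\bf Lemma 5:}

{\bf (a)} Let $\cE$ be a family, of any cardinality, of pairwise agreeing sound plans. For every closed $\lambda$ there is a sound plan with base $\lambda$ that agrees with every member of $\cE$.

{\bf (b)} Let $\xi$ be sound, let $s$ be a point that is not an atom of $\bar\xi$, and let $k\in\bigcap_nV_n(s,\xi)$. There is a sound plan $\eta$ with base $c_s$ that agrees with $\xi$ and has $\eta(s)=k$.

{\bf Proof:} {\bf (a)} Consider the measures $\xi=\sum_jw_j\xi^j$ of finite mass, formed from countably many $\xi^j\in\cE$ with positive weights. We allow the empty sum. Countably many pairwise agreeing plans have a common version of their conditional distributions. So each such $\xi$ is a plan that agrees with all members of $\cE$.

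By combining a maximizing sequence, choose $\xi$ so that $\|\,\lambda|\bar\xi\,\|$ is maximal. Then $\lambda\backslash\bar\xi$ is singular to the base of every member of $\cE$. By Lemma 3 there is an $\eta\in\bigcap_nE_n(\lambda,\xi)$. For $\zeta\in\cE$ we have $\lambda\wedge\bar\zeta\ll\bar\xi$, and so $\eta_s=\xi_s=\zeta_s$ almost everywhere for this measure. Thus $\eta$ agrees with $\zeta$. For every $n$, the plan $\eta$ is $n$-sound on $\lambda\backslash\bar\xi$ by its choice and on each $\lambda\wedge\bar\xi^j$ by Lemma 4. It is therefore sound.

{\bf (b)} The sets $\{\eta\in E_n(c_s,\xi)\ |\ \eta(s)=k\}$ are non-empty, compact and decreasing. A plan in their intersection is sound by Lemma 4. \done

Lemma 5a already yields consistent plans for all measures, including the point masses. But nothing yet ties the plan of an atomless measure to the values chosen at individual points. The following induction supplies that tie.

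{\bf Proof of Proposition 1:} We mark with $r$ the objects belonging to a rule $r$. A {\em task} is a triple $(\mu,R,B)$, where $\mu\in M(T)$, $R$ is a non-empty countable set of rules, and $B\subseteq T\times K^R$ is Borel. List the tasks in a sequence of length $\cont$.

For every rule $r$ we build a family $\cE_r$ of pairwise agreeing plans that are sound for $r$. The families start empty, unions are taken at limit stages, and each stage adds countably many plans. So fewer than $\cont$ plans are present at any stage.

At the stage of $(\mu,R,B)$, use Lemmas 2a and 5a to add to $\cE_r$, for each $r\in R$, a plan $\xi^r$ whose base $\lambda_r$ dominates $\mu$. Define a measure on $T\times K^R$ by
$$\mu_R(ds,dk)=\mu(ds)\bigotimes_{r\in R}\xi^r_s(dk_r).$$
If $\mu$ has an atom or $\mu_R(B)=0$, the stage ends. Otherwise we make a further addition, which will force the solutions to pass through $B$.

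Let $G$ be the set of $s$ that are atoms of none of the $\lambda_r$ and for which $\bigotimes_r\xi^r_s$ gives positive weight to
$$B(s)=\Big\{k\in K^R\ \Big|\ (s,k)\in B\mbox{ and }k_r\in\bigcap_nV^r_n(s,\xi^r)\mbox{ for all }r\in R\Big\}.$$
The set $G$ is Borel, and $\mu(G)>0$ by soundness. Put $\nu^r_s=c^r_s\backslash\lambda_r$. Apply Lemma 2d and (v) to the restriction of $\mu$ to $G$, including $(T\setminus G)\times T$ in the null set. We obtain $Q\subseteq G$ of cardinality $\cont$ such that, for each $r\in R$, the measures $\nu^r_s$ with $s\in Q$ are pairwise singular.

A finite measure is singular to all but countably many members of a pairwise singular family. Since fewer than $\cont$ plans are present, there is an $s\in Q$ such that, for every $r\in R$, the measure $\nu^r_s$ is singular to the base of every member of $\cE_r$. Choose $k\in B(s)$. Lemma 5b gives sound plans $\eta^r$ with base $c^r_s$ that agree with $\xi^r$ and have $\eta^r(s)=k_r$. If $\zeta\in\cE_r$, then $c^r_s\wedge\bar\zeta\ll\lambda_r$ by the choice of $s$. As both $\eta^r$ and $\zeta$ agree with $\xi^r$, they agree with each other. Add $\eta^r$ to $\cE_r$ for each $r\in R$. This ends the stage.

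When the induction is complete, every measure is dominated by the base of some member of each $\cE_r$. Define $\sigma_r(t)=\xi(t)$ for any $\xi\in\cE_r$ whose base has an atom at $t$. Because of agreement, neither $\sigma_r$ nor $\mu_R$ depends on which members of the families are used. In particular
$$(h\mu)_R=h\mu_R .$$
Let $\phi_R(t)=(t,(\sigma_r(t))_{r\in R})$. Every Borel set $B$ with $\mu_R(B)>0$ meets the image of $\phi_R$. For atomless $\mu$ this was arranged at the stage of $(\mu,R,B)$. For a point mass it follows from the definition of $\sigma_r$. A general $\mu$ is a countable sum of measures of these kinds.

Consequently $\hat\mu(\phi_R^{-1}B)=\mu_R(B)$ is well defined on the sigma algebra $\cC_R$ generated by $\phi_R$. It is countably additive, since Borel sets with disjoint preimages have a null intersection. For $R\subseteq R'$ the definitions are consistent, because $\mu_R$ is a marginal of $\mu_{R'}$. Let $\cC$ be the union of the $\cC_R$. Any countably many of its members lie in one $\cC_R$, so $\cC$ is a sigma algebra and $\hat\mu$ is a countably additive extension of $\mu$. Property (a) follows from $(h\mu)_R=h\mu_R$.

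For (b), take $\xi\in\cE_r$ with an atom at $t$. Soundness gives $\sigma_r(t)\in F(t,\xi[m_t])$. By construction $\xi[m_t]$ is the distribution of $(s,\sigma_r(s))$ under $\hat m_t$. \done

{\bf Proof of Theorem 1:}

{\bf Step 1; the extension.} Apply Proposition 1 to the one point compactification $T$ of the disjoint union of $S,S^2,S^3,\dots$. At the added point all our rules have $m_\infty=\delta_\infty$ and $F=K$. For each $p\geq2$ fix an identification of $K^p$ with $K$ by rearranging coordinates. Call a rule {\em admissible} if at every $t=(s_1,\dots,s_p)$ with $p\geq 2$ it has
$$m_t=\frac1p\sum_l\delta_{s_l},\qquad F(t,\xi)=\{(\xi(s_1),\dots,\xi(s_p))\}.$$
Its solution then satisfies $\sigma_r(s_1,\dots,s_p)=(\sigma_r(s_1),\dots,\sigma_r(s_p))$. Let $\cA$ be generated by the Borel subsets of $S$ and the restrictions to $S$ of the $\sigma_r$ with $r$ admissible. The last identity shows that $\cA^{\otimes p}\subseteq\cC$ for every $p$.

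Let $\mu\in\Delta(S^p)$ have marginals $\mu_1,\dots,\mu_p$, and let $\mu^\times$ be their product. Write $\mu=h\mu^\times+\mu^\circ$ with $\mu^\circ\perp\mu^\times$. On $\cA^{\otimes p}$ define
$$\mu^*=h\,(\hat\mu_1\otimes\dots\otimes\hat\mu_p)+\widehat{\mu^\circ}.$$
Properties (1) and (3) are immediate. For (2), let $\nu=g\mu$. Its marginals have the form $g_l\mu_l$. With $J(s)=\prod_lg_l(s_l)$ we have $\nu^\times=J\mu^\times$, and $\nu$ is concentrated on $\{J>0\}$. So the decomposition of $\nu$ is $(gh/J)\nu^\times+g\mu^\circ$. Proposition 1a gives $\bigotimes_l\hat\nu_l=J\bigotimes_l\hat\mu_l$ and $\widehat{g\mu^\circ}=g\widehat{\mu^\circ}$. Hence $\nu^*=g\mu^*$.

We also need a formula for distributions under $\mu^*$. If the base of a plan $\xi$ dominates $\mu$ and its marginals, define on $S^p\times K^p$
$$\Lambda(\mu,\xi)=h\,(\xi[\mu_1]\otimes\dots\otimes\xi[\mu_p])+\xi[\mu^\circ],$$
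reading $K$ as $K^p$ in the last term. This measure has the marginal $\mu$ on $S^p$. It is Borel in $(\mu,\xi)$ by (i), and it is continuous in $\xi$ for fixed $\mu$ and $\bar\xi$ by (ii). Suppose that $r$ is admissible and $\xi$ is the distribution of $(t,\sigma_r(t))$ under the extension of $\bar\xi$. Then $\Lambda(\mu,\xi)$ is the distribution under $\mu^*$ of
$$(s_1,\dots,s_p,\sigma_r(s_1),\dots,\sigma_r(s_p)).$$

{\bf Step 2; games of incomplete information.} Using a dense sequence of continuous functions $A_i\to[0,1]$, embed $\Delta(A_i)$ affinely as a compact convex subset of $K$. Let $\pi_i:K\to\Delta(A_i)$ be the continuous retraction to the nearest point for the norm $(\sum_l2^{-l}x_l^2)^{1/2}$. In the same way fix an embedding $e:\Delta(T\times K)\to K$.

We define an admissible rule by specifying it at each $s\in S$. Split the coordinates of $k\in K$ as $(k^1,\dots,k^N,k^0)\in K^{N+1}$. Let $m_s$ be the average of the beliefs $b^i_s$ and all their one dimensional marginals. With $u_i$ extended to mixed actions, put
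$$U_i(s,a,\xi)=\int u_i\big(s,s_{-i};\,a,(\pi_j(k_j^j))_{j\not=i}\big)\ \Lambda(b^i_s,\xi)(ds_{-i},dk_{-i})$$
for $a\in A_i$ and $\xi\in P(m_s)$. Here $k_j\in K$ is the value attached to the type $s_j$. This function is Borel, and it is continuous in $\xi$ by (ii). It is continuous in $a$ uniformly in $\xi$, by dominated convergence and the uniform continuity of $u_i$ in the actions at each type profile. So it is jointly continuous in $(a,\xi)$. It follows that
$$F(s,\xi)=\prod_{i=1}^N\Delta\big(\mbox{argmax}_a\,U_i(s,a,\xi)\big)\times\{e(\xi)\}$$
defines a rule $r$. Its graph is Borel because the maxima can be computed on countable dense sets.

Let $\cA_0$ be generated by the Borel sets and the restriction of $\sigma_r$ to $S$, and put $\sigma_i(s)=\sigma_r(s)^i\in\Delta(A_i)$. By Step 1, $U_i(s,a,\xi^s)$ is the expected payoff of $a$ against these strategies under $(b^i_s)^*$. So every type plays a best reply. Moreover $\xi^s=e^{-1}(\sigma_r(s)^0)$ is $\cA_0$ measurable in $s$, and hence so is $\Lambda(b^i_s,\xi^s)$. This is the required measurability of the beliefs.

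{\bf Step 3; stochastic games.} Now split $k$ as $(k^1,\dots,k^N,v,k^0)$ with $v\in[0,1]^N$. For a dense sequence $a^1,a^2,\dots$ of action profiles let
$$m_s=\tfrac12\delta_s+\sum_{l\geq1}2^{-l-1}q(s,a^l).$$
By norm continuity $m_s$ dominates every $q(s,a)$. Given $\xi\in P(m_s)$, put $x_j=\pi_j(\xi(s)^j)$ and
$$W_i(a)=(1-\gamma)g_i(s,a)+\gamma\int v_i\ d\xi[q(s,a)].$$
This is Borel in $(s,a,\xi)$, and jointly continuous in $(a,\xi)$ by (ii) and norm continuity. Define an admissible rule by
$$F(s,\xi)=\prod_i\Delta\big(\mbox{argmax}_{a_i}W_i(a_i,x_{-i})\big)\times\{(W_i(x))_i\}\times\{e(\xi)\}.$$
Define $\cA_0$ from its solution as before. The last coordinate again makes $q(s,a)^*$ a measurable transition law on $(S,\cA_0)$. The other coordinates give measurable functions $x(s)$ and $v(s)$ with
$$v_i(s)=W_i(x(s))=\max_{a_i}W_i(a_i,x_{-i}(s))$$
at every state, where now $W_i(a)=(1-\gamma)g_i(s,a)+\gamma\int v_i\,dq(s,a)^*$. Iterate this relation for $n$ stages. The remainder is at most $\gamma^n$. So against $x_{-i}$ every measurable behavior strategy earns at most $v_i(s)$ from the state $s$, and $x_i$ earns exactly $v_i(s)$. \done

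Friedenberg and Meier (2017) showed that an equilibrium on a belief-closed subspace need not extend to a measurable equilibrium of the whole type space. In the extension of Theorem 1 it always does.

{\bf Corollary 1:} Let $S_i\subseteq S$ be Borel sets with $b^i_s(\prod_{j\not=i}S_j)=1$ for all $i$ and all $s\in S_i$. Every Borel equilibrium of the game restricted to these sets is the restriction of an equilibrium in the extension.

{\bf Proof:} In Step 2, for $s\in S_i$ replace the $i$th factor of $F(s,\xi)$ by the single prescribed mixed action. These types face the given Borel strategies with probability one, so they too play best replies. \done

\section{Games without local equilibria}

In this section beliefs are only completed. There are two players, each with the actions $0$ and $1$, and there is a common prior. A strategy is an arbitrary function giving the probability of action $1$ at each type.

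A pair of strategies is a {\em Bayesian $\epsilon$-equilibrium almost everywhere} if the following holds on a Borel set of each player's types of full measure: the payoff of each action is integrable for the completed belief, and the mixed action used is within $\epsilon$ of optimal. For $\epsilon=0$ we speak of a Bayesian equilibrium almost everywhere. Two regular conditional probabilities coincide off a Borel null set, so the choice between them is irrelevant.

Let $C=\{0,1\}^{\{0,1,2,\dots\}}$, with the fair coin measure $\beta$ and the shift $(\tau\omega)_j=\omega_{j+1}$. Put $\theta(\omega)=(1+\omega_0)/3$. The next lemma uses a known mechanism: thresholds force pure actions, and pure actions must alternate along the shift. Versions appear in Simon (2003), Levy (2013), Hellman (2014), and Simon and Tomkowicz (2018).

{\bf Lemma 6:} There are no functions $f,g:C\to[0,1]$, with $f$ measurable for the completion of $\beta$, such that for almost every $\omega$
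$$\begin{array}{ll}
g(\tau\omega)\geq\theta(\omega)+.1\Rightarrow f(\omega)>.9,\quad & g(\tau\omega)\leq\theta(\omega)-.1\Rightarrow f(\omega)<.1,\\
f(\tau\omega)\geq\theta(\omega)+.1\Rightarrow g(\omega)<.1, & f(\tau\omega)\leq\theta(\omega)-.1\Rightarrow g(\omega)>.9.
\end{array}$$

{\bf Proof:} Let $X=\{\omega\ |\ .1\leq f(\omega)\leq.9\}$. For almost every $\omega\in X$ we have $|g(\tau\omega)-\theta(\omega)|<.1$. Then $g(\tau\omega)\in[.1,.9]$, and so $|f(\tau^2\omega)-\theta(\tau\omega)|<.1$. This last inequality implies $\tau^2\omega\in X$, and for given $\tau^2\omega$ it holds for at most one value of $\omega_1$. Hence $\beta(X)\leq\frac12\beta(X)$, and $X$ is null.

The four implications now show that the sign $\chi$ of $f-\frac12$ satisfies $\chi=-\chi\circ\tau^2$ almost everywhere. As $\tau^4$ is ergodic, $\chi$ is almost everywhere constant. It takes the values $\pm1$, so this is a contradiction. \done

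{\bf The game $\Gamma_0$.} The type spaces are $C$ and $C\cup\{*\}$. Nature draws $\omega$ according to $\beta$ and independently chooses one of three equally likely rows.
$$\begin{array}{c|cc|cc}
 &\mbox{type of One}&\mbox{type of Two}&u_1&u_2\\ \hline
1&\omega&\tau\omega&a_1(a_2-\theta(\omega))&0\\
2&\tau\omega&\omega&0&a_2(\theta(\omega)-a_1)\\
3&\omega&*&0&a_2(a_1-\frac12)
\end{array}$$

{\bf The game $\Gamma_1$.} Nature draws $x,y,\omega$ according to $\beta$, integers $n,j\geq0$ with probabilities $2^{-n-1}$ and $2^{-j-1}$, and one of four equally likely rows, all independently. Let $\ell(\omega)$ be the position of the first $1$ in $\omega$. Let $(p,q)=(x,y)$ if $n$ is even and $(p,q)=(y,x)$ if $n$ is odd. Different brackets denote different kinds of types.
$$\begin{array}{c|cc|cc}
 &\mbox{type of One}&\mbox{type of Two}&u_1&u_2\\ \hline
1&(x,y,\omega)&(x,y,\tau\omega)&a_1(a_2-\theta(\omega))&0\\
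2&(x,y,\tau\omega)&(x,y,\omega)&0&a_2(\theta(\omega)-a_1)\\
3&(x,y,\omega)&\langle x,y,\ell(\omega)\rangle&-a_1a_2&a_1\\
4&[p,n,j]&\langle x,y,n\rangle&0&-a_2|a_1-q_j|
\end{array}$$
The type spaces become compact when we let the integer coordinates take the value $\infty$, which has probability zero. In both games we set the payoffs to zero at pairs of types that occur in no row or in more than one. These pairs form a null set, and the payoffs are then bounded Borel functions of types and actions.

For each $(x,y)$ the game $\Gamma_1$ contains a copy of the obstruction in Lemma 6. We call $\langle x,y,n\rangle$ an {\em inspector}. She can remove the obstruction by playing $1$, but she is willing to do so only if the types $[p,n,j]$, who do not know $q$, spell out $q$ correctly.

{\bf Theorem 2:} Neither game has a Harsanyi equilibrium.

{\bf (a)} For $0\leq\epsilon<1/300$, the game $\Gamma_0$ has no Bayesian $\epsilon$-equilibrium almost everywhere.

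{\bf (b)} The game $\Gamma_1$ has a Bayesian equilibrium almost everywhere if and only if the continuum hypothesis holds.

{\bf Proof:} {\bf (a)} Let $f$ and $g$ be the two strategies on $C$ in such an $\epsilon$-equilibrium. The type $*$ has positive probability and her belief is $\beta$. She can evaluate action $1$ only if $f$ is measurable.

A type $\omega$ of Player One gives probability $\frac13$ to each row, and a type $\omega$ of Player Two gives $\frac12$ to each of the first two rows. Almost everywhere, their gains from action $1$ over action $0$ are
$$\tfrac13\big(g(\tau\omega)-\theta(\omega)\big)\quad\mbox{and}\quad\tfrac12\big(\theta(\omega)-f(\tau\omega)\big).$$
An action that is worse by at least $1/30$ is used with probability at most $30\epsilon<.1$. So $f$ and $g$ contradict Lemma 6.

{\bf (b)} Write $f_{xy}(\omega)$ and $g_{xy}(\omega)$ for the strategies at the types $(x,y,\omega)$, and $z_{xy}(n)$ for that of an inspector. Almost everywhere the two gains are now
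$$\tfrac13\big(g_{xy}(\tau\omega)-\theta(\omega)-z_{xy}(\ell(\omega))\big)\quad\mbox{and}\quad\tfrac12\big(\theta(\omega)-f_{xy}(\tau\omega)\big).$$
The gain of an inspector is zero if for every $j$ the type $[p,n,j]$ plays $q_j$ with probability one. Otherwise it is negative.

Suppose that we have a Bayesian equilibrium almost everywhere. Define $\varphi_n:C\to C$ by letting $\varphi_n(p)_j=1$ exactly when $[p,n,j]$ plays $1$ with probability one. By Fubini's Theorem there is a Borel set $G\subseteq C^2$ of full measure with the following property. For $(x,y)\in G$ the equilibrium conditions hold at every inspector $\langle x,y,n\rangle$, and at both players' types $(x,y,\omega)$ for almost every $\omega$.

Fix $(x,y)\in G$. The inspector $\langle x,y,n\rangle$ can evaluate her payoff in the third row, so $f_{xy}$ is measurable on $\{\ell=n\}$. This holds for all $n$, and hence $f_{xy}$ is measurable. By Lemma 6 some $z_{xy}(n)$ must be positive. Therefore for every $(x,y)\in G$
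\begin{equation}
y\in\{\varphi_n(x)\ |\ n\geq0\}\quad\mbox{or}\quad x\in\{\varphi_n(y)\ |\ n\geq0\}. \tag{$\dagger$}
\end{equation}
By (v) there is a set $Q$ of cardinality $\cont$ whose distinct pairs all lie in $G$. We finish with an argument of Sierpi\'nski (1934). If $\cont>\aleph_1$, take $X\subseteq Q$ of cardinality $\aleph_1$. Choose $y\in Q$ outside $X\cup\bigcup_n\varphi_n(X)$, and then $x\in X$ different from every $\varphi_n(y)$. This pair violates $(\dagger)$. So $\cont=\aleph_1$.

Conversely, assume $\cont=\aleph_1$ and well-order $C$ so that every point has countably many predecessors. Choose functions $\varphi_n$ such that, for each $p$, the values $\varphi_n(p)$ with $n$ even list $p$ and all its predecessors, and so do the values with $n$ odd. Let $[p,n,j]$ play $\varphi_n(p)_j$, and let an inspector play $1$ exactly when $q=\varphi_n(p)$. These are best replies. For every $(x,y)$ at least one inspector plays $1$.

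Let $d_{xy}(\omega)$ be the least $d\geq0$ with $z_{xy}(\ell(\tau^{2d}\omega))=1$. It is finite for all $(x,y)$ whenever $\ell(\tau^{2d}\omega)$ takes every finite value as $d$ varies, and this holds on a Borel set of $\omega$ of full measure. Let $f_{xy}(\omega)$ be $d_{xy}(\omega)$ modulo $2$, or zero if there is no such $d$. Let $g_{xy}(\omega)=1-f_{xy}(\tau\omega)$, which is a best reply for Player Two. If $d_{xy}(\omega)=0$ then the gain of Player One is negative and she plays $0$. If $0<d_{xy}(\omega)<\infty$ then
$$f_{xy}(\omega)=1-f_{xy}(\tau^2\omega)=g_{xy}(\tau\omega),$$
which is again a best reply.

It remains to see that the payoffs can be evaluated. In fact the opponent's whole strategy is measurable for each completed belief. The types $(x,y,\omega)$ have finitely supported beliefs. An inspector faces the Borel function $f_{xy}$ and countably many other types. A type $[p,n,j]$ faces inspectors who play $0$ for all but one value of $q$. This proves (b).

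Finally, a Harsanyi equilibrium is a Bayesian equilibrium almost everywhere in Borel strategies, since otherwise a player would gain by switching to the better action at every type. In $\Gamma_0$ this contradicts (a). In $\Gamma_1$ the functions $\varphi_n$ would be Borel, so their graphs would be null, contrary to $(\dagger)$. \done

\section{Dominated beliefs and common priors}

Theorem 2a shows that the sigma algebra of Theorem 1 must go beyond the completions of the beliefs. Coherence ensures that the new sets have no effect where the classical theory already works.

{\bf Proposition 2:} Suppose there are $\nu_1,\dots,\nu_N\in\Delta(S)$ with $b^i_s\ll\bigotimes_{j\not=i}\nu_j$ for all $i$ and $s$. For every equilibrium $\sigma$ in a coherent extension there is a Borel equilibrium $\sigma'$ such that every action of every type earns the same against $\sigma'$ as against $\sigma$.

{\bf Proof:} Let $\zeta_j$ be the Borel distribution on $S\times A_j$ of type and action under $\nu_j^*$ and $\sigma_j$. Let $\sigma'_j$ be a Borel version of its conditional distribution given the type. By (2) and (3), the others' types and actions have the same joint distribution under $(b^i_s)^*$ and $\sigma$ as under $b^i_s$ and $\sigma'$. In both cases it is $\bigotimes_{j\not=i}\zeta_j$ multiplied by the density of $b^i_s$.

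So the payoffs agree, and the set of pairs $(s,a)$ with $a$ optimal for the type $s$ of Player $i$ is Borel with non-empty compact sections. The measure $\zeta_i$ is concentrated on this set. Hence $\sigma_i'(s)$ is a best reply off a $\nu_i$-null Borel set. On that null set replace it by a Borel selection of best replies, using (iii). No type's expected payoffs change. \done

Now suppose that the beliefs are regular conditional probabilities of a common prior $\mu$ with marginals $\mu_i$. Because the extended beliefs are measurable,
$$\mu^{(i)}(ds)=\mu_i^*(ds_i)\,(b^i_{s_i})^*(ds_{-i})$$
is a countably additive extension of $\mu$ to $\cA_0^{\otimes N}$. Integrating the best reply inequalities shows that the strategies of Theorem 1 form a Harsanyi equilibrium when Player $i$ evaluates by $\mu^{(i)}$. This fits the global model of Simon (2011), which allows each player her own distribution.

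The measures $\mu^{(i)}$ agree on every event of the original game, but they may disagree on the new events. Coherence does not include a Fubini property for continuous mixtures of mutually singular beliefs. Nor does it require that the extension of a singular measure on $S^p$, for $p\geq2$, have the extended marginals. Obstructions to a single extension of the prior that respects all beliefs are studied by Simon and Tomkowicz (2022). We do not know where the boundary lies.

{\bf Question:} For which common priors does every game have an equilibrium in some coherent extension with $\mu^{(1)}=\dots=\mu^{(N)}$?

\section{References}
\begin{description}
\item[Balder, E. (1988),] ``Generalized Equilibrium Results for Games with Incomplete Information,'' Mathematics of Operations Research 13, pp. 265--276.
\item[Bergemann, D., Morris, S. and Veiel, R. (2024),] ``A Strategic Topology on Information Structures,'' arXiv:2411.09149.
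\item[Friedenberg, A. and Meier, M. (2017),] ``The Context of the Game,'' Economic Theory 63, pp. 347--386.
\item[Glicksberg, I. (1952),] ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' Proceedings of the A.M.S. 3, pp. 170--174.
\item[He, W. and Sun, Y. (2017),] ``Stationary Markov Perfect Equilibria in Discounted Stochastic Games,'' Journal of Economic Theory 169, pp. 35--61.
\item[Hellman, Z. (2014),] ``A Game with No Bayesian Approximate Equilibria,'' Journal of Economic Theory 153, pp. 138--151.
\item[Hellman, Z. and Levy, Y. (2017),] ``Bayesian Games with a Continuum of States,'' Theoretical Economics 12, pp. 1089--1120.
\item[Kechris, A. (1995),] {\em Classical Descriptive Set Theory}, Springer.
\item[Khan, M.A., Pedersen, A.P. and Stinchcombe, M. (2026),] ``All Games Have Equilibria,'' arXiv:2607.15452.
\item[Khan, M.A. and Zhang, Y. (2012),] ``Set-Valued Functions, Lebesgue Extensions and Saturated Probability Spaces,'' Advances in Mathematics 229, pp. 1080--1103.
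\item[Kodaira, K. and Kakutani, S. (1950),] ``A Non-Separable Translation Invariant Extension of the Lebesgue Measure Space,'' Annals of Mathematics 52, pp. 574--579.
\item[Kojevnikov, D. and Song, K. (2025),] ``Existence of Bayesian Equilibria in Incomplete Information Games without Common Priors,'' arXiv:2504.16240.
\item[Levy, Y. (2013),] ``Discounted Stochastic Games with No Stationary Nash Equilibrium: Two Examples,'' Econometrica 81, pp. 1973--2007.
\item[Levy, Y. and McLennan, A. (2015),] Corrigendum to Levy (2013), Econometrica 83, pp. 1237--1252.
\item[Milgrom, P. and Weber, R. (1985),] ``Distributional Strategies for Games with Incomplete Information,'' Mathematics of Operations Research 10, pp. 619--632.
\item[Mycielski, J. (1967),] ``Algebraic Independence and Measure,'' Fundamenta Mathematicae 61, pp. 165--169.
\item[Nowak, A. and Raghavan, T. (1992),] ``Existence of Stationary Correlated Equilibria with Symmetric Information for Discounted Stochastic Games,'' Mathematics of Operations Research 17, pp. 519--526.
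\item[Sierpi\'nski, W. (1934),] {\em Hypoth\`ese du Continu}, Monografie Matematyczne 4.
\item[Simon, R. (2003),] ``Games of Incomplete Information, Ergodic Theory, and the Measurability of Equilibria,'' Israel Journal of Mathematics 138, pp. 73--92.
\item[Simon, R. (2011),] ``Locally Finite Knowledge Structures,'' arXiv:1110.3068.
\item[Simon, R. and Tomkowicz, G. (2018),] ``A Bayesian Game without $\epsilon$-Equilibria,'' Israel Journal of Mathematics 227, pp. 215--231.
\item[Simon, R. and Tomkowicz, G. (2022),] ``A Measure Theoretic Paradox from a Continuous Colouring Rule,'' arXiv:2203.11158.
\item[Stinchcombe, M. (2011),] ``Correlated Equilibrium Existence for Infinite Games with Type-Dependent Strategies,'' Journal of Economic Theory 146, pp. 638--655.
\end{description}

\end{document}
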